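\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Wei duality at all levels]{Wei duality at all levels and for nested pairs of rank metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a $(q,m)$-demi-polymatroid a hierarchy of generalized weights for each level $t\in(0,1)$ and prove Wei duality at every level. The theorem of Ghorpade and Johnsen is the case of the lowest level. For flags of even length $s$, such as nested pairs of codes, the usual duality fails, and we find what replaces it. The levels $t$ and $1-t$ are exactly dual, and the ordinary weights of the flag and of its dual are separated by a union of at most $ms/2$ intervals. This condition characterizes the lower bounds that two dual flags of polymatroids can meet simultaneously.
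\end{abstract}

\maketitle

\section{Introduction}

The generalized Hamming weights of a linear code of length $n$ record the smallest supports of its subcodes of each dimension. Wei \cite{Wei} proved that the weights of the dual code, together with the reflections $d\mapsto n+1-d$ of the weights of the code, partition $\{1,\dots,n\}$. For Delsarte codes, that is, linear spaces of $m\times n$ matrices over $\Fq$, an $m$-fold version of this partition is due to Ravagnani \cite{Rav} and to Mart\'inez-Pe\~nas and Matsumoto \cite{MM}. Ghorpade and Johnsen \cite{GJ} proved it for all $(q,m)$-demi-polymatroids, and a similar approach was found independently by Britz, Mammoliti and Shiromoto \cite{BMS}. Later work has widened the class of objects. Xu, Kan and Han \cite{XKH} derived the known Wei-type theorems from one statement about Galois connections, Di Giusto, Gorla and Ravagnani \cite{DGR} treated arbitrary test families, and Zheng et al.\ \cite{Zheng} treated codes over rings. The weights in these theorems are defined by extreme values: one asks whether \emph{some} support of a given size carries an $r$-dimensional subcode.

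A second restriction concerns flags $C_1\supseteq\dots\supseteq C_s$ of codes. The theorem of \cite{GJ} relates the weights of a flag to those of the dual flag only when $s$ is odd. For a pair $(C_1,C_2)$, whose weights are the relative generalized weights of \cite{LMVC,KMU,MM}, it gives the weights of the triple $(\M,C_2^\perp,C_1^\perp)$, where $\M$ is the ambient space, and not those of the dual pair $(C_2^\perp,C_1^\perp)$. Yet secret sharing needs both pairs, one for reconstruction and one for privacy. Mart\'inez-Pe\~nas \cite{MP} pointed out the absence of a relative Wei theorem, and San-Jos\'e \cite[Example 2.10]{SJ} showed that the weights of a pair do not determine those of its dual. Gorla et al.\ \cite{GLMS} described the possible relative Hamming weights of a single pair. We are not aware of a description of the two hierarchies together.

We remove both restrictions. First, we ask that a proportion greater than $t$ of the supports carry an $r$-dimensional subcode, and show that Wei duality holds for each level $t$ separately (Theorem \ref{wei}). The lowest level gives the theorem of \cite{GJ}, while all levels together encode the whole distribution of the rank function. For flags of even length we obtain an exact duality between the levels $t$ and $1-t$. At a single level $t$, this duality holds up to an error that depends only on $q$ and $t$ (Corollary \ref{flagwei}).

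Second, we determine what is left at the lowest level, and this is the harder part. For a pair with $\dim C_1/C_2=K$ we find at most $m$ intervals of integers whose elements, sorted as $c_1\le\dots\le c_K$, satisfy
$$
d_r(C_1,C_2)\le c_r\le n+1-d_{K+1-r}(C_2^\perp,C_1^\perp)\quad\text{for } r=1,\dots,K.
$$
Theorem \ref{sep} gives the result for flags of any length. It characterizes the lower bounds that the two hierarchies can meet simultaneously, both for polymatroids and for two large classes of codes (Corollary \ref{region} and Theorem \ref{codes}). For $m=1$ and large fields we also list all pairs of hierarchies (Theorem \ref{exact}).

The passage from profiles to weights in Theorem \ref{wei} is standard \cite{For,GJ,XKH}, and the error term comes from a theorem of Rossman \cite{Ros}. The closest relative of Theorem \ref{sep} known to us is the determination of the optimal information ratio of uniform access functions by Yoshida, Fujiwara and Fossorier \cite{YFF} and by Farr\`as, Hansen, Kaced and Padr\'o \cite{FHKP}, where optimal schemes are built by combining ramp schemes. There the secret and the shares may be rescaled, and lower bounds can be obtained by averaging. Here $m$ is fixed and ranks are integers, and Example \ref{notreal} shows that this gives strictly stronger constraints.

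Section \ref{prelim} fixes notation. Weights of level $t$ are introduced in Section \ref{levels}, and the separation theorem is proved in Section \ref{separation}. Section \ref{seccodes} applies the results to codes and closes with examples.

\section{Preliminaries about $(q,m)$-Polymatroids and Flags}\label{prelim}

Fix positive integers $m,n$ and a prime power $q$. Let $\Sigma$ be the lattice of subspaces of $E=\Fq^n$, and $\Sigma_x$ the set of those of dimension $x$. Orthogonal complements refer to the dot product. We say that $Y$ \emph{covers} $X$ if $X\subset Y$ and $\dim Y=\dim X+1$. We put $z_+=\max\{z,0\}$. The following definition is equivalent to those in \cite{GJ,Shi}.

\begin{definition}
A \emph{$(q,m)$-demi-polymatroid} is a pair $P=(E,\rho)$, where $\rho:\Sigma\to\ZZ$ satisfies $\rho(0)=0$ and $0\le\rho(Y)-\rho(X)\le m$ whenever $Y$ covers $X$. It is a \emph{$(q,m)$-polymatroid} if, moreover, $\rho(X+Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$ for all $X,Y$. Its \emph{rank} is $K=\rho(E)$, and its \emph{conullity} is the function $f_P(X)=K-\rho(X^\perp)$.
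\end{definition}

We work with $f_P$, which determines $P$. It vanishes at $0$, equals $K$ at $E$, and has increments in $[0,m]$ along covers. It is supermodular exactly when $P$ is a polymatroid. The \emph{dual} $P^*$, of rank $mn-K$, and the \emph{supplement} $\overline P$, of rank $K$, are the demi-polymatroids given by
\begin{equation}\label{duals}
f_{P^*}(X)=f_P(X^\perp)+m\dim X-K,\qquad f_{\overline P}(X)=K-f_P(X^\perp).
\end{equation}
The dual of a polymatroid is a polymatroid. The \emph{generalized weights} of $P$ are
$$
d_r(P)=\min\{\dim X: f_P(X)\ge r\}\quad\text{for }1\le r\le K.
$$

\begin{definition}
A \emph{flag} of length $s$ is a tuple $\F=(P_1,\dots,P_s)$ of $(q,m)$-polymatroids such that each $f_{P_i}-f_{P_{i+1}}$ is order preserving. We put
$$
f_\F=\sum_{i=1}^s(-1)^{i+1}f_{P_i}\quad\text{and}\quad \F^*=(P_s^*,\dots,P_1^*).
$$
\end{definition}

For flags of codes the next lemma is in \cite[\S6]{GJ}, following \cite{BJM}.

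\begin{lemma}\label{flag}
The function $f_\F$ is the conullity of a demi-polymatroid $P(\F)$. The tuple $\F^*$ is a flag, and $P(\F^*)$ equals $P(\F)^*$ if $s$ is odd and $\overline{P(\F)}$ if $s$ is even.
\end{lemma}

\begin{proof}
Along a cover, the increments $\Delta_i$ of $f_{P_i}$ satisfy $m\ge\Delta_1\ge\dots\ge\Delta_s\ge0$, so their alternating sum lies in $[0,m]$. Along the orthogonal cover, $f_{P_i^*}$ has increment $m-\Delta_i$. Hence $\F^*$ is a flag. Finally,
$$
f_{\F^*}(X)=\sum_{i=1}^s(-1)^{s-i}\big(f_{P_i}(X^\perp)+m\dim X-f_{P_i}(E)\big),
$$
and we compare this with \eqref{duals}.
\end{proof}

The rank, conullity and weights of a flag $\F$ will mean those of $P(\F)$.

\section{Wei Duality at an Arbitrary Level}\label{levels}

A \emph{level} is a number $t\in(0,1)$ such that none of the numbers $t\,|\Sigma_x|$, $0\le x\le n$, is an integer. This excludes finitely many $t$ and serves to avoid ties. If $t$ is a level, then so is $1-t$.

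\begin{definition}
Let $P$ be a $(q,m)$-demi-polymatroid of rank $K$. For $r\in\ZZ$, let $\pi_P(x,r)$ be the proportion of $X\in\Sigma_x$ with $f_P(X)\ge r$. The \emph{weights of level $t$} of $P$ are
$$
d_r^t(P)=\min\{x:\pi_P(x,r)>t\}\quad\text{for }1\le r\le K.
$$
\end{definition}

For $t$ close to $0$ we have $d_r^t(P)=d_r(P)$. For $t$ close to $1$ we obtain
$$
\overline d_r(P)=\min\{x: f_P(X)\ge r\text{ for all }X\in\Sigma_x\}.
$$

\begin{lemma}\label{profile}
Let $h(x)=\max\{r\in\ZZ:\pi_P(x,r)>t\}$ for $0\le x\le n$. Then $h(0)=0$, $h(n)=K$, and $0\le h(x)-h(x-1)\le m$. Moreover, $d_r^t(P)=x$ if and only if $h(x-1)<r\le h(x)$.
\end{lemma}

\begin{proof}
Choose $(X,Y)\in\Sigma_{x-1}\times\Sigma_x$ uniformly among the pairs with $X\subset Y$. The inclusion graph is biregular, so $X$ and $Y$ are both uniformly distributed. Since $f_P(X)\le f_P(Y)\le f_P(X)+m$, we get
$$
\pi_P(x,r+m)\le\pi_P(x-1,r)\le\pi_P(x,r).
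$$
This bounds $h(x)-h(x-1)$ as stated. The rest follows from the definitions.
\end{proof}

In particular $d_r^t(P)<d_{r+m}^t(P)$, so the weights of level $t$ are determined by the sets
$$
W_p^t(P)=\{d_r^t(P):1\le r\le K,\ r\equiv p\pmod m\},\quad p\in\ZZ.
$$

\begin{theorem}\label{wei}
Let $P$ be a $(q,m)$-demi-polymatroid of rank $K$, and let $t$ be a level.
\begin{enumerate}
\item[(a)] For each $p\in\ZZ$, the sets $W_p^t(P^*)$ and $\{n+1-d: d\in W^t_{p+K}(P)\}$ partition $\{1,\dots,n\}$.
\item[(b)] $d_r^t(P)+d_{K+1-r}^{1-t}(\overline P)=n+1$ for $1\le r\le K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $h$ and $h^*$ be the functions of Lemma \ref{profile} for $P$ and $P^*$. Since $X\mapsto X^\perp$ maps $\Sigma_x$ bijectively to $\Sigma_{n-x}$, \eqref{duals} gives
$$
h^*(n-x)=h(x)+m(n-x)-K.
$$
Fix $x\in\{1,\dots,n\}$. Let $r$ be the unique integer with $r\equiv p+K\pmod m$ and $h(x-1)<r\le h(x-1)+m$. Then $r'=r+m(n-x)-K$ is the unique integer with $r'\equiv p\pmod m$ and $h^*(n+1-x)-m<r'\le h^*(n+1-x)$. By Lemma \ref{profile}, $x\in W^t_{p+K}(P)$ if and only if $r\le h(x)$. Likewise, $n+1-x\in W_p^t(P^*)$ if and only if $r'>h^*(n-x)$, that is, $r>h(x)$. Exactly one of these alternatives holds.

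(b) By \eqref{duals}, $\pi_{\overline P}(y,K+1-r)=1-\pi_P(n-y,r)$. This exceeds $1-t$ if and only if $\pi_P(n-y,r)<t$. As $t$ is a level, the last condition means $n-y<d_r^t(P)$. The least such $y$ is $n+1-d_r^t(P)$.
\end{proof}

\begin{remark}
For $t$ close to $0$, part (a) is the duality theorem of \cite{GJ}. The two extreme levels correspond to the two Wei-type theorems for demi-matroids in \cite{BJMS}. The other levels contain more information (Example \ref{finer}). Indeed, $\pi_P(x,r)$ is the Lebesgue measure of the set of levels $t$ with $d_r^t(P)\le x$.
\end{remark}

The weights vary slowly with the level.

\begin{proposition}\label{threshold}
If $t<t'$ are levels, then
$$
0\le d_r^{t'}(P)-d_r^t(P)\le\left\lceil\log_q\frac{t'(1-t)}{t(1-t')}\right\rceil.
$$
\end{proposition}

\begin{proof}
The first inequality is clear. Rossman \cite[Theorem 2]{Ros} proved that if a downward closed subset of $\Sigma$ has density $(1+z)^{-1}$ in $\Sigma_x$, where $1\le x<n$, then it has density at most $(1+qz)^{-1}$ in $\Sigma_{x+1}$. Apply this to $\{X:f_P(X)<r\}$. It shows that the ratio $\pi_P(x,r)/(1-\pi_P(x,r))$ is multiplied by at least $q$ when $x$ increases by $1$. The ratio exceeds $t/(1-t)$ at $x=d_r^t(P)$. After the stated number of steps it therefore exceeds $t'/(1-t')$, unless we have already reached $x=n$, where $\pi_P(n,r)=1$.
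\end{proof}

Lemma \ref{flag}, Theorem \ref{wei} and Proposition \ref{threshold} give a duality for flags of every length.

\begin{corollary}\label{flagwei}
Let $\F$ be a flag of length $s$ and rank $K$, and let $t$ be a level. If $s$ is odd, then the weights of level $t$ of $\F$ and $\F^*$ are related as in Theorem \ref{wei}(a). If $s$ is even, then for $1\le r\le K$,
\begin{gather*}
d_r^t(\F)+d_{K+1-r}^{1-t}(\F^*)=n+1,\\
\big|\,d_r^t(\F)+d_{K+1-r}^{t}(\F^*)-(n+1)\,\big|\le\left\lceil 2\left|\log_q\frac{1-t}{t}\right|\right\rceil.
\end{gather*}
\end{corollary}

\section{Generalized Weights of a Flag and of its Dual}\label{separation}

We return to the ordinary weights. Let $\F=(P_1,\dots,P_s)$ be a flag of rank $K$. Put
$$
L(x)=\min_{X\in\Sigma_x}f_\F(X),\quad H(x)=\max_{X\in\Sigma_x}f_\F(X),\quad M_+=m\lceil s/2\rceil,\quad M_-=m\lfloor s/2\rfloor.
$$
By Lemma \ref{profile} at the two extreme levels, $L$ and $H$ go from $0$ to $K$ with increments in $[0,m]$. We shall fit between them the conullity of a flag of the following simple kind.

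\begin{definition}\label{uniform}
Given integers $0\le e_{j,1}\le\dots\le e_{j,s}\le n$ for $j=1,\dots,m$, let $U_i$ be the $(q,m)$-polymatroid with conullity $\sum_{j=1}^m(\dim X-e_{j,i})_+$. It is a sum of $m$ uniform $q$-matroids. We call $\U=(U_1,\dots,U_s)$ a \emph{uniform flag}.
\end{definition}

The first lemma is the only place where supermodularity is used.

\begin{lemma}\label{steer}
There are nondecreasing functions $A:\{0,\dots,n\}\to\{0,\dots,M_+\}$ and $B:\{0,\dots,n\}\to\{0,\dots,M_-\}$ such that, whenever $0\le x<z\le n$,
\begin{align}
H(z)-L(x)&\ge(z-x)\big(A(x)-B(z)\big),\label{up}\\
L(z)-H(x)&\le(z-x)\big(A(z)-B(x)\big).\label{down}
\end{align}
\end{lemma}

\begin{proof}
Write $f_\F=f_+-f_-$, where $f_+$ and $f_-$ are the sums of the $f_{P_i}$ over odd and even $i$, respectively. The function $f_\pm$ is supermodular, with increments in $[0,M_\pm]$. For $X\ne E$ put
$$
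\delta_\pm(X)=\min\{f_\pm(Y)-f_\pm(X): Y\text{ covers }X\}.
$$
Let $X\subseteq X'$, and let $Y'=X'+Z$ cover $X'$, with $\dim Z=1$. Then $Y=X+Z$ covers $X$, and $Y+X'=Y'$, $Y\cap X'=X$. Hence $f_\pm(Y')-f_\pm(X')\ge f_\pm(Y)-f_\pm(X)$. Thus $\delta_\pm$ is order preserving. For $x<n$, let $A(x)$ and $B(x)$ be the maxima of $\delta_+$ and $\delta_-$ on $\Sigma_x$. Put $A(n)=A(n-1)$ and $B(n)=B(n-1)$. These functions are nondecreasing.

Start from $X_x\in\Sigma_x$ with $\delta_+(X_x)=A(x)$. For $x\le y<z$, choose a cover $X_{y+1}$ of $X_y$ along which the increment of $f_-$ is $\delta_-(X_y)$. This increment is at most $B(z)$, while that of $f_+$ is at least $\delta_+(X_y)\ge A(x)$. So
$$
H(z)-L(x)\ge f_\F(X_z)-f_\F(X_x)\ge(z-x)\big(A(x)-B(z)\big).
$$
For \eqref{down}, start from $X_x$ with $\delta_-(X_x)=B(x)$, and choose the covers so as to minimize the increments of $f_+$. Each increment of $f_\F$ is then at most $A(z)-B(x)$.
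\end{proof}

Let $g$ be an integer valued function on $\{0,\dots,n\}$ or on $\{0,1,2,\dots\}$, with $g(0)=0$. Its \emph{slopes} are $\sigma_g(x)=g(x)-g(x-1)$ for $x\ge1$, and we put $\sigma_g(0)=0$. We call $g$ a \emph{path} if all its slopes lie in $[0,m]$. The \emph{rise} and \emph{fall} of $g$ are
$$
\sum_{x\ge1}\big(\sigma_g(x)-\sigma_g(x-1)\big)_+\quad\text{and}\quad\sum_{x\ge1}\big(\sigma_g(x-1)-\sigma_g(x)\big)_+,
$$
and $\var g$ denotes their sum. A \emph{line of slope $c$} is a function $x\mapsto cx+b$ with $b,c\in\ZZ$. From now on, intervals consist of integers.

\begin{lemma}\label{path}
There is a path $g$ on $[0,n]$ with $L\le g\le H$, rise at most $M_+$, and fall at most $M_-$.
\end{lemma}

\begin{proof}
The idea is to keep the slope constant for as long as possible, and to charge each forced increase to $A$ and each forced decrease to $B$. We prove by induction on $y\in[0,n]$ that there are integers $u,w\ge0$ and $\alpha,\beta\in[0,y]$, with $c=u-w\in[0,m]$, which have the following properties.
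\begin{enumerate}
\item[(i)] $u\le A(\alpha)$ and $w\le B(\beta)$.
\item[(ii)] The set $\Lambda$ of lines $\ell$ of slope $c$ with $\ell\ge L$ on $[\alpha,y]$ and $\ell\le H$ on $[\beta,y]$ is nonempty.
\item[(iii)] For every $\ell\in\Lambda$ there is a path $g$ on $[0,\infty)$ such that $L\le g\le H$ on $[0,y]$, $g=\ell$ on $[y,\infty)$, $g$ is concave on $[\alpha,\infty)$ and convex on $[\beta,\infty)$, and $\var g\le u+w$.
\end{enumerate}
For $y=0$, take $u=w=\alpha=\beta=0$ and $g=0$.

Assume the assertion for some $y<n$, and put $z=y+1$. The set $\Lambda$ consists of all lines of slope $c$ between a lowest one $\ell_-$ and a highest one $\ell_+$. By extremality, $\ell_-(x_0)=L(x_0)$ for some $x_0\in[\alpha,y]$, and $\ell_+(x_1)=H(x_1)$ for some $x_1\in[\beta,y]$.

\smallskip
\emph{Case 1: $\ell_-(z)\le H(z)$ and $\ell_+(z)\ge L(z)$.} Keep $u,w,\alpha,\beta$. The new set of lines is $\{\ell\in\Lambda:L(z)\le\ell(z)\le H(z)\}$. It is nonempty, and the same paths satisfy (iii).

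\smallskip
\emph{Case 2: $\ell_-(z)>H(z)$.} Put
$$
c'=\min_{\alpha\le x\le y}\left\lfloor\frac{H(z)-L(x)}{z-x}\right\rfloor.
$$
Taking $x=x_0$ shows that $c'<c$, and $c'\ge0$ because $H(z)\ge H(x)\ge L(x)$. Keep $u$ and $\alpha$, and replace $w$ and $\beta$ by $w'=u-c'$ and $z$. By \eqref{up}, $c'\ge A(\alpha)-B(z)\ge u-B(z)$. Thus $w'\le B(z)$, which is (i). The line of slope $c'$ through $(z,H(z))$ is at least $L$ on $[\alpha,z]$, which gives (ii).

For (iii), let $\ell$ have slope $c'$, with $\ell\ge L$ on $[\alpha,z]$ and $\ell(z)\le H(z)$. Let $g$ be the path attached to $\ell_-$ at stage $y$. By concavity, $g\le\ell_-$ on $[\alpha,\infty)$. Since $\ell(x_0)\ge\ell_-(x_0)$ and $c'<c$, we have $\ell(\alpha)\ge\ell_-(\alpha)\ge g(\alpha)$. So we may define
$$
g'=g\ \text{ on }[0,\alpha],\qquad g'=\min\{g,\ell\}\ \text{ on }[\alpha,\infty).
$$
As $\ell(z)\le H(z)<\ell_-(z)$ and $c'<c$, we have $g'=\ell$ on $[z,\infty)$. In particular $g'$ is convex there. We have $g'\le g\le H$ on $[0,y]$, and both $g$ and $\ell$ are at least $L$ on $[\alpha,y]$. Hence $L\le g'\le H$ on $[0,z]$.

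Being a minimum of concave functions, $g'$ is concave on $[\alpha,\infty)$. Its slopes there decrease from $\sigma'=\sigma_{g'}(\alpha+1)$ to $c'\ge0$, and $\sigma'\le\sigma:=\sigma_g(\alpha+1)\le m$. So $g'$ is a path. With $\sigma_0=\sigma_g(\alpha)$, the triangle inequality gives
$$
\var g'-\var g=\big(|\sigma'-\sigma_0|+\sigma'-c'\big)-\big(|\sigma-\sigma_0|+\sigma-c\big)\le c-c'.
$$
Therefore $\var g'\le u+w+c-c'=u+w'$.

\smallskip
\emph{Case 3: $\ell_+(z)<L(z)$.} This is the mirror image of Case 2. Put
$$
c'=\max_{\beta\le x\le y}\left\lceil\frac{L(z)-H(x)}{z-x}\right\rceil.
$$
Taking $x=x_1$ shows that $c'>c$, and $c'\le m$ because $L(z)-H(x)\le L(z)-L(x)$. Keep $w$ and $\beta$, and replace $u$ and $\alpha$ by $u'=w+c'$ and $z$. By \eqref{down}, $c'\le A(z)-B(\beta)\le A(z)-w$, which gives (i). The line of slope $c'$ through $(z,L(z))$ gives (ii).

Let $\ell$ be any line in the new set, and let $g$ be the path attached to $\ell_+$. Then $\ell(\beta)\le\ell_+(\beta)\le g(\beta)$. Put $g'=g$ on $[0,\beta]$ and $g'=\max\{g,\ell\}$ on $[\beta,\infty)$. As before, $g'=\ell$ on $[z,\infty)$ and $L\le g'\le H$ on $[0,z]$. On $[\beta,\infty)$ the slopes of $g'$ increase from $\sigma_{g'}(\beta+1)\ge\sigma_g(\beta+1)\ge0$ to $c'\le m$. So $g'$ is a path, and the triangle inequality gives $\var g'\le\var g+c'-c\le u'+w$.

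\smallskip
This completes the induction. At $y=n$, take a path $g$ from (iii). Its rise minus its fall is its final slope $u-w$, and their sum is at most $u+w$. So the rise is at most $u\le M_+$ and the fall is at most $w\le M_-$. Restrict $g$ to $[0,n]$.
\end{proof}

\begin{lemma}\label{split}
If a path $g$ on $[0,n]$ has rise at most $M_+$ and fall at most $M_-$, then there is a uniform flag of length $s$ with conullity $X\mapsto g(\dim X)$.
\end{lemma}

\begin{proof}
List each $x\in[0,n-1]$ with multiplicity $(\sigma_g(x+1)-\sigma_g(x))_+$, and add copies of $n$ to obtain $\lambda_1\le\dots\le\lambda_{M_+}$. Use the multiplicities $(\sigma_g(x)-\sigma_g(x+1))_+$ in the same way to obtain $\mu_1\le\dots\le\mu_{M_-}$. Then on $[0,n]$,
$$
g(x)=\sum_k(x-\lambda_k)_+-\sum_k(x-\mu_k)_+,
$$
and for $x<n$,
$$
0\le\sigma_g(x+1)=\#\{k:\lambda_k\le x\}-\#\{k:\mu_k\le x\}\le m.
$$
The left inequality at $x=\mu_k$ gives $\lambda_k\le\mu_k$. The right one at $x=\lambda_{k+m}$ gives $\mu_k\le\lambda_{k+m}$. (Both conclusions are trivial if that value of $x$ is $n$.) So for $j=1,\dots,m$ we may take $e_{j,1},\dots,e_{j,s}$ to be the $s$ numbers $\lambda_j\le\mu_j\le\lambda_{j+m}\le\mu_{j+m}\le\cdots$.
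\end{proof}

\begin{theorem}\label{sep}
For every flag $\F$ of $(q,m)$-polymatroids of rank $K$, there is a uniform flag $\U$ of the same length and rank such that
$$
d_r(\F)\le d_r(\U)\le\overline d_r(\F)\quad\text{for }1\le r\le K.
$$
Moreover, $d_r(\F^*)\le d_r(\U^*)$ for all $r$ for which these are defined.
\end{theorem}

\begin{proof}
Apply Lemma \ref{split} to the path $g$ of Lemma \ref{path}. The resulting flag $\U$ has rank $g(n)=K$. The numbers $d_r(\F)$, $d_r(\U)$ and $\overline d_r(\F)$ are the first points at which $H$, $g$ and $L$, respectively, reach $r$. This gives the first assertion. By Lemma \ref{flag}, the maximum of $f_{\F^*}$ on $\Sigma_x$ is $H(n-x)+mx-K$ if $s$ is odd, and $K-L(n-x)$ if $s$ is even. For $\U^*$ the same formulas hold with $g$ in place of $H$ and $L$. Since $L\le g\le H$, the second assertion follows.
\end{proof}

For flags of even length this gives a complete criterion.

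\begin{corollary}\label{region}
Let $s$ be even, and let $a_1,\dots,a_K$ and $b_1,\dots,b_K$ be integers. The following are equivalent.
\begin{enumerate}
\item[(a)] Some flag $\F$ of $(q,m)$-polymatroids of length $s$ and rank $K$ satisfies $d_r(\F)\ge a_r$ and $d_r(\F^*)\ge b_r$ for all $r$.
\item[(b)] There are at most $ms/2$ intervals in $[1,n]$, with no integer in more than $m$ of them, whose elements, sorted with multiplicity, form a sequence $c_1\le\dots\le c_K$ with
$$
a_r\le c_r\le n+1-b_{K+1-r}\quad\text{for all }r.
$$
\end{enumerate}
If (b) holds, the flag in (a) may be taken to be uniform.
\end{corollary}

\begin{proof}
Assume (a), and let $c_r=d_r(\U)$ with $\U$ as in Theorem \ref{sep}. Corollary \ref{flagwei} gives $\overline d_r(\F)=n+1-d_{K+1-r}(\F^*)$, so the inequalities in (b) hold. By Lemma \ref{profile} and Definition \ref{uniform}, the number of $r$ with $c_r=x$ is the number of intervals $(e_{j,2i-1},e_{j,2i}]$ that contain $x$. For fixed $j$ these intervals are disjoint. This proves (b).

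Conversely, assume (b) and put $g(x)=\#\{r:c_r\le x\}$. Then $\sigma_g$ is the sum of the indicator functions of the intervals. So $g$ is a path with rise and fall at most $ms/2$. The flag $\U$ of Lemma \ref{split} has $d_r(\U)=c_r$ and $d_r(\U^*)=n+1-c_{K+1-r}$.
\end{proof}

\begin{corollary}\label{gaps}
If $\F$ has even length $s$ and rank $K$, then
$$
d_{r+1}(\F)+d_{K+1-r}(\F^*)\le n+2
$$
for all but at most $ms/2-1$ indices $r\in[1,K-1]$. This number is best possible when $n\ge ms-1$.
\end{corollary}

\begin{proof}
Take $(c_r)$ as in Corollary \ref{region}, with $a_r=d_r(\F)$ and $b_r=d_r(\F^*)$. At an exceptional index we have $c_{r+1}\ge c_r+2$, and a union of at most $ms/2$ intervals has at most $ms/2-1$ gaps. The uniform flag with weights $1,3,\dots,ms-1$ attains the bound.
\end{proof}

\begin{remark}\label{boolean}
All statements and proofs so far, apart from Proposition \ref{threshold} and the inequality in Corollary \ref{flagwei}, remain valid when $\Sigma$ is replaced by the lattice of coordinate subspaces. That lattice is closed under sums, intersections and $\perp$. In it, covers arise by adding one-dimensional members, and the inclusion graphs are biregular. Nothing else about $\Sigma$ has been used.
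\end{remark}

\section{Flags of Rank Metric Codes and Block Codes}\label{seccodes}

Let $\FF$ be a finite field and $\M$ the space of $m\times n$ matrices over $\FF$. We consider two settings.
\begin{enumerate}
\item[(R)] $\FF=\mathbb{F}_{q^N}$, and each subspace of $E$ is identified with its $\FF$-span in $\FF^n$.
\item[(H)] $\Sigma$ is the lattice of coordinate subspaces of $\FF^n$, as in Remark \ref{boolean}.
\end{enumerate}
A \emph{code} is an $\FF$-subspace $C$ of $\M$, and $C^\perp$ is its dual for the form $\mathrm{Trace}(ST^{\top})$. In (R), the case $N=1$ gives all Delsarte codes, and $m=1$ gives the $\FF$-linear rank metric codes in $\FF^n$. In (H) we get block codes over the alphabet $\FF^m$.

For $X\in\Sigma$, let $C(X)$ consist of the matrices in $C$ all of whose rows lie in $X$. As in \cite{Shi}, $X\mapsto\dim_\FF C(X)$ is the conullity of a polymatroid $P(C)$. Indeed, its increments lie in $[0,m]$, and it is supermodular because $C(X)+C(Y)\subseteq C(X+Y)$ and $C(X)\cap C(Y)=C(X\cap Y)$. From $\M(X)^\perp=\M(X^\perp)$ we get $P(C^\perp)=P(C)^*$. If $C_2\subseteq C_1$ and $X\subseteq Y$, then $C_1(X)/C_2(X)$ embeds in $C_1(Y)/C_2(Y)$.

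Thus codes $C_1\supseteq\dots\supseteq C_s$ give a flag $\F$, and $C_s^\perp\supseteq\dots\supseteq C_1^\perp$ give $\F^*$. For $s=2$, the weights of $\F$ are the relative generalized weights $d_r(C_1,C_2)$.

\begin{theorem}\label{codes}
The weights of every flag of codes of even length, and those of its dual, satisfy condition (b) of Corollary \ref{region}. Suppose that $N\ge n$ in (R), or $|\FF|\ge n$ in (H). Then every uniform flag comes from codes, and so that condition is necessary and sufficient for the existence of a flag of codes as in Corollary \ref{region}(a).
\end{theorem}

\begin{proof}
Only the realization of uniform flags needs proof. Gabidulin codes \cite{Gab} in (R), and Reed--Solomon codes in (H), give a chain $\FF^n=G_0\supset\dots\supset G_n=0$ with $\dim G_e=n-e$, in which all nonzero words of $G_e$ have weight greater than $e$. So $G_e\cap X=0$ when $\dim X\le e$, and counting dimensions gives $\dim(G_e\cap X)=(\dim X-e)_+$ for all $X\in\Sigma$. Let $C_i$ consist of the matrices whose $j$th row lies in $G_{e_{j,i}}$ for each $j$. These codes are nested, and $P(C_i)=U_i$.
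\end{proof}

\begin{remark}
In (H) with $s=2$ and $|\FF|\ge n$, this says that every linear secret sharing scheme with shares in $\FF^m$ is matched or beaten, in all its privacy and reconstruction thresholds at once, by $m$ independent Reed--Solomon schemes. In (R), the codes just constructed can be viewed as Delsarte codes of size $mN\times n$, with every weight repeated $N$ times. We do not claim sufficiency for Delsarte codes of arbitrary prescribed size. It fails for $N=1$ and $m<n$, since then $d_1\le m$.
\end{remark}

\subsection{The case $m=1$}
Here we can prescribe the two hierarchies exactly, together with the dimensions of the codes. The necessary conditions below are the known monotonicity and Singleton bounds \cite{LMVC,KMU}. That a single hierarchy can be prescribed in (H) is shown in \cite{GLMS}, over smaller fields.

\begin{theorem}\label{exact}
Let $m=1$, $|\FF|\ge2|\Sigma|$, $0\le k_2<k_1\le n$ and $K=k_1-k_2$. There are codes $C_2\subset C_1$ of dimensions $k_2$ and $k_1$ with $d_r(C_1,C_2)=a_r$ and $d_r(C_2^\perp,C_1^\perp)=b_r$ for all $r$ if and only if
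$$
1\le a_1<\dots<a_K\le n-k_2\quad\text{and}\quad 1\le b_1<\dots<b_K\le k_1.
$$
\end{theorem}

\begin{proof}
Strict monotonicity follows from Lemma \ref{profile}. A coordinate subspace complementary to $C_2$ has conullity $K$, so $a_K\le n-k_2$. Dually, $b_K\le k_1$.

For the converse, we repeatedly use the fact that a vector space over $\FF$ is not a union of $|\FF|$ or fewer proper subspaces. Let $V_x\in\Sigma_x$ be spanned by the first $x$ unit vectors. For $r=1,\dots,K$ in turn, choose $\mathbf u_r\in V_{a_r}$ outside $V_r^\perp+\langle\mathbf u_1,\dots,\mathbf u_{r-1}\rangle$ and outside all the spaces
\begin{equation}\label{avoid}
X+\langle\mathbf u_i: i<r,\ a_i>\dim X\rangle,\qquad X\in\Sigma,\ \dim X<a_r.
\end{equation}
This is possible, since the first space does not contain $V_r\subseteq V_{a_r}$ and the others have dimension less than $a_r$. Let $D$ be the span of the $\mathbf u_r$. For $X\in\Sigma_x$, the vectors $\mathbf u_r$ with $a_r>x$ are independent modulo $X$. Hence $\dim D=K$ and
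\begin{equation}\label{Dprofile}
\max_{X\in\Sigma_x}\dim(D\cap X)=\#\{r:a_r\le x\},
\end{equation}
with the maximum attained at $V_x$. Also, $\mathbf u_1,\dots,\mathbf u_r$ remain independent when restricted to the first $r$ coordinates.

Next choose $\mathbf v_r\in V_{b_r}$ in turn, avoiding the analogues of \eqref{avoid}, so that $\det(\mathbf u_i\cdot\mathbf v_j)_{i,j\le r}\ne0$. By induction, this determinant is the dot product of $\mathbf v_r$ with a nontrivial combination of $\mathbf u_1,\dots,\mathbf u_r$. It is therefore a nonzero linear form on $V_{b_r}\supseteq V_r$, and the choice is possible. The span $D'$ of the $\mathbf v_r$ satisfies the analogue of \eqref{Dprofile}, and $\FF^n=D\oplus W$, where $W=D'^\perp$.

Let $T$ range over the spaces $W\cap X$ and $W\cap(D+X)$ with $X\in\Sigma$. Choose $k_2$ vectors of $W$ one at a time. Take each outside the sum of $T$ and the span of the earlier vectors, for every $T$ for which that sum is not $W$. They span a code $C_2\subseteq W$ of dimension $k_2$ with
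$$
\dim(C_2\cap T)=(k_2+\dim T-n+K)_+\quad\text{for all such }T.
$$
Put $C_1=D\oplus C_2$.

For $X\in\Sigma_x$, write $p=\dim(D\cap X)$, $p'=\dim(D'\cap X^\perp)$ and $\lambda=x+k_1-n$. Then $\dim(W\cap(D+X))=x-p$ and $\dim(W\cap X)=x-K+p'$. In particular $p\le K-p'$. The projection of $C_1\cap X$ to $C_2$ has kernel $D\cap X$ and image $C_2\cap(D+X)$. So the conullity of the pair is
$$
f(X)=p+(\lambda-p)_+-(\lambda-K+p')_+,
$$
which is the median of $p$, $\lambda$ and $K-p'$. Thus
$$
p\le f(X)\le\max\{p,\min\{K,\lambda\}\},\qquad p'\le K-f(X)\le\max\{p',\min\{K,K-\lambda\}\}.
$$
The hypotheses give $a_r\le n-k_1+r$ and $b_r\le k_2+r$. Hence
$$
\#\{r:a_r\le x\}\ge\min\{K,\lambda\},\qquad\#\{r:b_r\le n-x\}\ge\min\{K,K-\lambda\}.
$$
By \eqref{Dprofile} and its analogue, the maxima of $f$ and $K-f$ on $\Sigma_x$ are therefore $\#\{r:a_r\le x\}$ and $\#\{r:b_r\le n-x\}$. Since $K-f(X)$ is the conullity of the dual pair at $X^\perp$, the weights are as required.
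\end{proof}

\subsection{Examples}

\begin{example}\label{finer}
Let $m=n=2$, and consider the Delsarte codes
$$
C=\left\{\begin{pmatrix}a&0\\0&b\end{pmatrix}:a,b\in\Fq\right\},\qquad
C'=\left\{\begin{pmatrix}a&b\\b&0\end{pmatrix}:a,b\in\Fq\right\}.
$$
Both have generalized weights $(1,2)$. Of the $q+1$ lines in $E$, two support a nonzero word of $C$, but only one supports a nonzero word of $C'$. For $1<(q+1)t<2$, the weights of level $t$ are thus $(1,2)$ for $C$ and $(2,2)$ for $C'$. By Theorem \ref{wei}, they are $(1,2)$ for $C^\perp$ and $(2,2)$ for $C'^\perp$, while the ordinary weights do not distinguish these duals.
\end{example}

\begin{example}
Let $m=N=1$, $C_1=\Fq^n$, and let $C_2$ be a hyperplane. The pair and its dual both have the single weight $1$. So for the ordinary weights, the left side of the inequality in Corollary \ref{flagwei} is $n-1$. At any fixed level it is bounded independently of $n$.
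\end{example}

\begin{example}\label{notreal}
Let $n=8$, $m=s=2$, $K=3$ and $a=b=(1,4,7)$. Corollary \ref{region} requires $c_1\in\{1,2\}$, $c_2\in\{4,5\}$ and $c_3\in\{7,8\}$, and this needs three intervals. So no pair of $(q,2)$-polymatroids meets these bounds.

The axioms of a demi-polymatroid do not detect this: the conullity $X\mapsto\#\{r:a_r\le\dim X\}$ has weights $(1,4,7)$, and its supplement has weights $(2,5,8)$. Nor does any argument that is invariant under rescaling. If we double everything, so that $m=4$, $K=6$ and $a=b=(1,1,4,4,7,7)$, then the intervals $\{1,2\}$, $\{4,5\}$, $\{7,8\}$ show that the bounds can be met.
\end{example}

\end{document}
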